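\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\1}{\mathbf 1}
\newcommand{\bnu}{{\boldsymbol\nu}}

\title{Sharp detection of smooth signals in a sparse submatrix\\ of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each entry of an $M\times N$ matrix is a Gaussian sequence with noise level of order $\ep|k|^s$ at frequency $k$. We test whether some $m\times n$ submatrix carries Sobolev-smooth signals of norm at least $r$. Butucea and Gayraud found the detection boundary under three side conditions, which force the submatrix to be nearly square and the signal to be weak at every frequency.

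We remove all three conditions and assume only that $m,n\to\infty$ and that $m/M$, $n/N$, $\ep$ and $r$ tend to $0$. The boundary changes, and new tests are needed to attain it. We obtain its exact constant, except at the dense transition, where the risk is not of zero-one type and we obtain the exact order. The same proofs give the exact constants for a scalar Gaussian submatrix of arbitrary shape, where the boundary was known only up to constant factors.
\end{abstract}

\section{Introduction}

In a large array of noisy curves, the informative ones may occupy only a few rows and columns. These two numbers need not be comparable: a handful of experimental conditions may affect thousands of genes. We determine how strong the signals must be for such a submatrix to be detectable.

We work in the model of Butucea and Gayraud \cite{BG},
\begin{equation}\label{model}
x_{ij,k}=\theta_{ij,k}+\ep\,\sigma_k\,\zeta_{ij,k},\qquad i\le M,\quad j\le N,\quad k\in\mathbb Z,
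\end{equation}
with independent standard Gaussian $\zeta_{ij,k}$. The $\sigma_k>0$ are known. Either $\sigma_k\sim|k|^s$ for a fixed $s>0$ (indirect observations), or $\sigma_k\equiv1$ and $s=0$ (direct observations). For fixed $\tau>0$ let
\[
\Sigma(\tau,r)=\Big\{\theta:\ (2\pi)^{2\tau}\sum_k|k|^{2\tau}\theta_k^2\le1,\ \ \sum_k\theta_k^2\ge r^2\Big\}.
\]
The hypotheses are
\begin{align*}
H_0&:\ \theta_{ij}=0\text{ for all }(i,j),\\
H_1&:\ \theta_{ij}\in\Sigma(\tau,r)\text{ on some }A\times B\text{ with }|A|=m,\ |B|=n,\text{ and }\theta_{ij}=0\text{ elsewhere}.
\end{align*}
The cells of $A\times B$ and the columns of $B$ are called active. The minimax total error is
\[
\gamma=\inf_\psi\Big\{\E_0\psi+\sup_{H_1}\E_\theta(1-\psi)\Big\}.
\]
A family $r^*$ is a separation rate if $\gamma\to1$ for $r/r^*\to0$ and $\gamma\to0$ for $r/r^*\to\infty$. It is sharp if $\limsup r/r^*<1$ and $\liminf r/r^*>1$ suffice for these two conclusions. Our only asymptotic assumption is
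\begin{equation}\label{asym}
\ep\to0,\qquad r\to0,\qquad m,n\to\infty,\qquad p=m/M\to0,\qquad q=n/N\to0 .
\end{equation}
Put $P=\log(1/p)$ and $Q=\log(1/q)$. Transposing if necessary, we assume throughout that
\begin{equation}\label{orient}
mP\le nQ.
\end{equation}

Let $a=a(r)$ be the signal-to-noise ratio of one cell, defined in \eqref{defa} below. Theorems 3.1 and 4.1 of \cite{BG} place the boundary at
\begin{equation}\label{old}
a^2=\min\Big\{\frac1{mnpq},\ 2\Big(\frac Pn+\frac Qm\Big)\Big\},
\end{equation}
with the exact constant in the second term. The lower bound there requires
\begin{equation}\label{side}
\log P=o(Q),\ \log Q=o(P);\qquad mP\asymp nQ;\qquad \frac Pn+\frac Qm=o\big(\ep^{-2/(2\tau+2s+1)}\big).
\end{equation}
We find the boundary without any of these three conditions. It is then no longer given by \eqref{old}.

Section \ref{sec:rel} discusses related models and earlier work. Section \ref{sec:up} introduces the extremal problems and the tests, and states the upper bounds. Section \ref{sec:low} states the matching lower bounds and their consequences. Proofs are in Section \ref{sec:proofs} and the Appendix.

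\section{Sparse high-dimensional signal detection}\label{sec:rel}

Model \eqref{model} is the sequence form of an additive white noise model whose components are indexed by $(i,j)$. A mildly ill-posed operator produces the factors $\sigma_k$; see \cite[Section 2]{BG}. Additive models with unstructured sparsity were studied by Ingster and Lepski \cite{IL}, and by Gayraud and Ingster \cite{GI}, who obtained sharp constants. Kotekal and Gao \cite{KG} gave non-asymptotic rates for them up to constants. Their bulk and tail regimes are the analogues of our weak and strong ranges.

When each cell holds a single Gaussian variable, Butucea and Ingster \cite{BI} proved \eqref{old} under the first two conditions in \eqref{side}. Goswami and Mukherjee \cite{GM} refined this to asymptotics of the risk, for submatrices with comparable sides. The closest result for general shapes is due to Knight and Chhor \cite{KC}. They found the scalar rate for all $m,n,M,N$, non-asymptotically and up to constant factors. To our knowledge, the constants for general shapes were not known in the scalar model, and in model \eqref{model} even the order was not known.

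We use several ideas from earlier work. Scanning over sets of rows with a nonlinear statistic of the columns comes from \cite{KC}. The function $\rho$ below is the sparse vector boundary of Ingster \cite{I} and Donoho and Jin \cite{DJ}; see \cite{CW} for general mixtures. Priors on spheres, and priors with one active coordinate per block, are classical. In the lower bound we replace the truncated second moment of \cite{BI,BG} by conditioning on the planted rows and taking fractional moments. Working under the planted law and using fractional moments are familiar devices for random structures and disordered systems \cite{AC,ED}.

\section{Testing procedures and their asymptotic behaviour}\label{sec:up}

Write $X_{ij,k}=x_{ij,k}/(\ep\sigma_k)$ and, for a sequence $\theta$, $v_k=\theta_k^2/(\ep\sigma_k)^2$. The effective number of frequencies and the normalized energy of a cell are
\[
T=\frac{r^{-1/\tau}}{2\pi},\qquad E=\frac{r^2}{\ep^2T^{2s}}.
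\]
We say that $r$ is in the \emph{weak range} if $E/T\to0$, and in the \emph{strong range} if $\liminf E/T>0$. Every sequence has a subsequence of one of these two kinds.

The weak range is governed by the extremal problem
\begin{equation}\label{defa}
a^2(r)=\frac12\inf_{\theta\in\Sigma(\tau,r)}\sum_kv_k^2 .
\end{equation}
We use the following facts from \cite[Proposition 3.1]{BG}; see also \cite{IS,GI}. The infimum is attained at a finitely supported $v^\star$. The weights $w_k=v_k^\star/(2a)$ satisfy $\sum_kw_k^2=1/2$, and $\sum_kw_kv_k\ge a$ on $\Sigma(\tau,r)$. With an explicit constant $c(\tau,s)>0$,
\begin{equation}\label{facts}
a(r)\sim c(\tau,s)\,\ep^{-2}r^{2+(4s+1)/(2\tau)}\asymp E/\sqrt T,\qquad \max_kw_k=O(T^{-1/2}).
\end{equation}
In particular $a\max_kw_k\to0$ in the weak range.

In the strong range a single number no longer describes a cell. For $0\le\lambda\le1$ define
\begin{align}
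\varphi_\lambda(v)&=\frac12\sup_{0\le y<1}\Big\{(1+\lambda)yv+\frac{\log(1+\lambda y)}{\lambda}+\log(1-y)\Big\},\label{phi}\\
\D_\lambda(r)&=\inf_{\theta\in\Sigma(\tau,r)}\sum_k\varphi_\lambda(v_k).\label{defD}
\end{align}
The middle term in \eqref{phi} is read as $y$ at $\lambda=0$, so that $\varphi_0(v)=(v-\log(1+v))/2$. Problem \eqref{defD} is a convex program in $(v_k)$ and does not involve $m,n,M,N$.

\begin{proposition}\label{prop:D}
In the strong range, $\D_\lambda(r')\asymp E$ uniformly in $\lambda\in[0,1]$ and $r'\in[3r/4,2r]$. If $E/T\to\infty$, then $\D_\lambda(r)\sim(1+\lambda)E/2$ uniformly in $\lambda$.
\end{proposition}

The shape of the submatrix enters through
\[
u=\frac{mP}{nq},\qquad G=\max\Big\{0,\log\frac n{mP}\Big\}.
\]
Note that $\log u=Q-G$ when $G>0$. Define the thresholds
\begin{align}
\beta&=\begin{cases}\log(1+2u),&G\ge Q/3,\\ 2\big(\sqrt{Q+G}-\sqrt G\big)^2+2mP/n,&G<Q/3,\end{cases}\label{beta}\\
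\rho(M,m)&=\begin{cases}\log(1+M/m^2),&m\ge M^{1/4},\\ 2\big(\sqrt{\log M}-\sqrt{\log m}\big)^2,&m<M^{1/4},\end{cases}\notag\\
\tilde r&=\sup\Big\{r'>0:\ \inf_{0<\lambda\le1}\big[m\D_\lambda(r')+G/\lambda\big]\le Q+mP/n\Big\},\qquad\sup\emptyset=0.\label{rt}
\end{align}

We use three kinds of tests. With $t_{ij}=\sum_kw_k(X_{ij,k}^2-1)$, the first is the linear test of \cite{BG},
\[
\psi^{\chi^2}=\1\Big\{(MN)^{-1/2}\sum_{i,j}t_{ij}>\tfrac12a\sqrt{mnpq}\Big\}.
\]
The second scans a cell statistic $W_{ij}$, with a small fixed $\eta>0$:
\[
\psi^{scan}=\1\Big\{\max_{|A|=m,|B|=n}\ \sum_{A\times B}W_{ij}>(1+\eta)(mP+nQ)\Big\}.
\]
The third counts unusual columns. Let $A$ be a set of rows and $f$ a $[0,1]$-valued function of $X_{Aj}=(X_{ij})_{i\in A}$, with null mean $f_0$ and null variance $s_0^2$. Put
\[
\psi_{A,f,H}=\1\Big\{\sum_{j=1}^N\big(f(X_{Aj})-f_0\big)>\sqrt{2Ns_0^2H}+H\Big\},\qquad \psi^{mix}=\max_{|A|=m}\psi_{A,f,H}.
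\]
In the proof, $W_{ij}$ is chosen to be essentially a log-likelihood ratio and $f$ a truncated likelihood ratio.

\begin{theorem}\label{thm:up}
Assume \eqref{asym} and \eqref{orient}.
\begin{enumerate}
\item In the weak range, $\gamma\to0$ under any one of the following conditions:
\begin{itemize}
\item[(L)] $a^2mnpq\to\infty$;
\item[(R)] $mp\to0$ and $\liminf a^2nq/\rho(M,m)>1$;
\item[(C)] $nq\to0$ and $\liminf a^2mp/\rho(N,n)>1$;
\item[(S)] $\liminf a^2m/\beta>1$.
\end{itemize}
\item In the strong range, $\gamma\to0$ if $\liminf r/\tilde r>1$.
\end{enumerate}
\end{theorem}

The tests depend on $m,n,\tau,r$, and the scans are exhaustive. We do not address adaptation or computation.

\section{Optimality of the detection boundaries}\label{sec:low}

\begin{theorem}\label{thm:low}
Assume \eqref{asym} and \eqref{orient}.
\begin{enumerate}
\item In the weak range, suppose that all of the following hold:
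\begin{itemize}
\item[(R$'$)] $\liminf mp>0$ or $\limsup a^2nq/\rho(M,m)<1$;
\item[(C$'$)] $\liminf nq>0$ or $\limsup a^2mp/\rho(N,n)<1$;
\item[(S$'$)] $\limsup a^2m/\beta<1$.
\end{itemize}
Then $\gamma\to1$ if $a^2mnpq\to0$, and $\liminf\gamma>0$ if $a^2mnpq=O(1)$.
\item In the strong range, $\gamma\to1$ if $\limsup r/\tilde r<1$.
\end{enumerate}
\end{theorem}

If $a^2mnpq$ stays away from $0$, the asymptotically normal statistic in $\psi^{\chi^2}$ keeps $\gamma$ away from $1$. Together with the last assertion of part 1, this shows that the transition (L) has no sharp constant.

\subsection{Optimal detection boundary}

Put
\begin{equation}\label{atilde}
\tilde a^2=\min\Big\{\frac\beta m,\ \frac{\rho(M,m)}{nq},\ \frac{\rho(N,n)}{mp}\Big\},\qquad T_\ep=\ep^{-2/(2\tau+2s+1)}.
\end{equation}
By \eqref{facts}, the weak range is $a^2=o(T_\ep)$.

\begin{corollary}\label{cor}
\begin{enumerate}
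\item If $\tilde a^2=o(T_\ep)$, then $\big(\ep^2\tilde a/c(\tau,s)\big)^{2\tau/(4\tau+4s+1)}$ is a separation rate. It is sharp if $\tilde a^2mnpq\to0$.
\item If $\beta/(mT_\ep)\to\infty$ and $\ep^2\beta/m\to0$, then $\big((2\pi)^{-2s}\ep^2\beta/m\big)^{\tau/(2\tau+2s)}$ is a sharp separation rate.
\end{enumerate}
\end{corollary}

Under \eqref{side} we have $G=0$ and $\beta/m=2(P/n+Q/m)$. Moreover (S$'$) then gives the weak range and $a^2nq+a^2mp\to0$, hence (R$'$) and (C$'$). So Theorem \ref{thm:low} contains Theorem 4.1 of \cite{BG}. The following examples show that \eqref{old} fails when any one of the conditions \eqref{side} is dropped.
\begin{itemize}
\item Let $m\sim n^{1/2}$, $M=m^3$ and $N=n^3$. Then $\tilde a^2\sim(6-2\sqrt5)(\log n)/m$, whereas \eqref{old} gives $4(\log n)/m$.
\item Let $M\sim m^2\log m$, $q\sim P^{-1/2}$ and $nQ\sim mP$. Then $\tilde a^2\sim\sqrt P(\log P)/n$, which is of smaller order than \eqref{old}.
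\item Let $mP\asymp nQ$ in the strong range. Then $G=0$, and by \eqref{phiprop} below the inequality in \eqref{rt} reads
\[
\inf_{\theta\in\Sigma(\tau,r')}\frac12\sum_k\big(v_k-\log(1+v_k)\big)\le\frac Pn+\frac Qm .
\]
By Corollary \ref{cor}, even the exponent of $\ep$ in the rate changes.
\end{itemize}

\subsection{Scalar matrices}

Suppose now that $X_{ij}\sim N(\theta_{ij},1)$, and that under $H_1$ we have $\theta_{ij}\ge a$ on $A\times B$ and $\theta_{ij}=0$ elsewhere. This is the model of \cite{BI,KC}.

\begin{theorem}\label{thm:scalar}
Let $m,n\to\infty$, $p,q\to0$ and $mP\le nQ$. Part 1 of Theorems \ref{thm:up} and \ref{thm:low} holds in the scalar model, with no restriction on $a$. In particular $\tilde a$ is a separation rate, and it is sharp if $\tilde a^2mnpq\to0$.
\end{theorem}

This supplies the constants missing from \cite{KC} throughout the sparse asymptotic regime. Unlike \cite{KC}, it does not cover bounded $m$ or $n$, nor $p$ or $q$ bounded away from $0$.

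\section{Proofs}\label{sec:proofs}

All assertions can be checked along subsequences. We therefore assume that $u$, $mp$, $nq$, $G/Q$, $\log m/P$, $\log n/Q$ and $mE/Q$ have limits in $[0,\infty]$. We also assume that each case distinction is the same along the whole sequence. The letters $c,C$ denote positive constants, and $\delta,\eta$ small fixed positive numbers.

For $0\le G'\le Q$ put
\[
b(Q,G')=\sup_{0<\lambda\le1}\frac{2(Q-G'/\lambda)}{1+\lambda}.
\]
With $g=G'/Q>0$ the maximizer is $\min\{1,g+\sqrt{g^2+g}\}$. Hence $b=Q-G'$ if $G'\ge Q/3$, and $b=2(\sqrt{Q+G'}-\sqrt{G'})^2$ otherwise. Always $Q-G'\le b\le2(Q-G')$. It follows that
\begin{equation}\label{bequiv}
\rho(M,m)\sim b(P,\log m)\ \text{ if }mp\to0,\qquad \beta\sim b(Q,G)+2mP/n\ \text{ if }u\to\infty .
\end{equation}
In these two cases respectively, for each $\eta>0$ there is a \emph{fixed} $\lambda\in(0,1]$ such that eventually
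\begin{equation}\label{fixed}
\frac{2(P-\lambda^{-1}\log m)}{1+\lambda}\ge(1-\eta)\rho(M,m),\qquad \frac{2(Q+mP/n-G/\lambda)}{1+\lambda}\ge(1-\eta)\beta .
\end{equation}
Indeed, take the limit of the maximizer, or a small $\lambda$ if that limit is $0$, and note that $mP/n<1$ when $G>0$.

The next four lemmas are proved in the Appendix.

\begin{lemma}\label{lem:count}
The test $\psi_{A,f,H}$ has level at most $e^{-H}$. Suppose that $H\to\infty$ and that $\E f(X_{Aj})\ge K$ for all active columns. Its power tends to $1$ if
\[
\liminf\frac K{f_0}>1\qquad\text{and}\qquad\liminf\frac{n(K-f_0)}{\sqrt{2Ns_0^2H}+H}>1 .
\]
These conditions hold if, for some $x\to\infty$,
\begin{equation}\label{count}
f_0\le qe^{o(x)},\qquad \E_0f^2\le qKe^{o(x)},\qquad K\ge e^{cx}\max\{q,H/n\}.
\end{equation}
\end{lemma}

Since $\log\binom Mm\le m(P+1)$, the level of $\psi^{mix}$ tends to $0$ when $H\ge(1+\eta)mP$.

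\begin{lemma}\label{lem:tilt}
Let $\Lambda(\lambda)=\log\E e^{\lambda S}$ be finite near $[0,1]$, with $\Lambda''\le V$ on $[0,1]$. Then
\[
\E\min(1,e^S)\ge\exp\big(\min_{[0,1]}\Lambda-\sqrt V\big).
\]
\end{lemma}

For the strong range, fix $L$ and $J$ and cut $\{|k|\le LT\}$ into $J$ intervals, called blocks, of sizes $d_l\sim2LT/J$. Let $\nu(\theta)\in[0,\infty)^J$ be the vector of block sums of $(v_k)$. For $\nu\in[0,\infty)^J$ put
\[
|\nu|=\sum_l\nu_l,\qquad F_\lambda(\nu)=\sum_ld_l\,\varphi_\lambda(\nu_l/d_l).
\]
Under the prior $\pi_\nu$, the blocks of $(\theta_k/(\ep\sigma_k))_k$ are independent and uniform on the spheres of radii $\sqrt{\nu_l}$, and $\theta_k=0$ for $|k|>LT$. Let $\ell_\nu$ be the resulting likelihood ratio of one cell, and put $\Lambda_\nu(\lambda)=\log\E_0\ell_\nu^{1+\lambda}$.

The function $\ell_\nu$ is nondecreasing in the norms of the blocks of $X_{ij}$ and depends on nothing else. Under $\theta$, the law of these norms depends only on $\nu(\theta)$, increases stochastically with it, and is the same as under the prior $\pi_{\nu(\theta)}$.

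Each $\varphi_\lambda$ is convex and vanishes at $0$, and for $\lambda'\le\lambda$,
\begin{equation}\label{phiprop}
\tfrac18\min(v,v^2)\le\varphi_0(v)\le\varphi_\lambda(v)\le\tfrac{1+\lambda}2v,\qquad \varphi_\lambda(v)\le\varphi_{\lambda'}(v)+\tfrac{\lambda-\lambda'}2v .
\end{equation}
For $\varphi_0\le\varphi_\lambda$, take $y=v/(1+v)$ in \eqref{phi}. The upper bounds hold because $\lambda^{-1}\log(1+\lambda y)$ decreases in $\lambda$.

\begin{lemma}\label{lem:sphere}
In the strong range, uniformly in $|\nu|=O(E)$ and $\lambda\in[0,1]$,
\[
\lambda F_\lambda(\nu)\le\Lambda_\nu(\lambda)\le\lambda F_\lambda(\nu)+O(\log E),\qquad \Lambda_\nu'(0)\ge F_0(\nu),\qquad\Lambda_\nu''(\lambda)=O(E^2).
\]
\end{lemma}

\begin{lemma}\label{lem:net}
In the strong range, for each $\delta\in(0,1/4)$ one can fix $L$ and $J$ so that eventually the following hold, with $|\nu|=O(E)$ uniformly.
\begin{enumerate}
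\item[(a)] For each $\lambda\in[0,1]$ there is a $\nu$ such that $\pi_\nu$ is supported in $\Sigma(\tau,r)$ and $F_\lambda(\nu)\le(1-\delta/4)\D_\lambda((1+\delta)r)$.
\item[(b)] There is a set $\NN$ of bounded cardinality such that each $\theta\in\Sigma(\tau,r)$ satisfies $\nu(\theta)\ge\nu$ coordinatewise for some $\nu\in\NN$. Moreover $F_\lambda(\nu)\ge(1+\delta)\D_\lambda((1-\delta)r)$ for all $\nu\in\NN$ and $\lambda\in[0,1]$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:up}}

\paragraph{Weak range.}
Our tests are nondecreasing in each $t_{ij}$, and shrinking $\theta_{ij}$ makes $t_{ij}$ stochastically smaller. So we may replace $a$ by any smaller positive number and assume that every active $t_{ij}$ has mean exactly $a$. Then, uniformly over the cells and over $|\xi|\le Ca$,
\begin{equation}\label{cum}
\frac{d^2}{d\xi^2}\log\E e^{\xi t_{ij}}=\sum_k\Big[\frac{2w_k^2}{(1-2\xi w_k)^2}+\frac{4w_k^2v_k}{(1-2\xi w_k)^3}\Big]=1+o(1),
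\end{equation}
because $a\max_kw_k\to0$. Under (L), Chebyshev's inequality shows that $\psi^{\chi^2}$ is consistent. For the other conditions we use the following claim.

\medskip\noindent\emph{Claim.} Let $G'/Q\to g>0$, $Q-G'\to\infty$ and $x=(1+\delta)b(Q,G')$. Let $S$ be a statistic of one column, with mean $-x/2$ for null columns and $x/2$ for active ones. Suppose that its cumulant generating function has second derivative $(1+o(1))x$ on $[0,2]$. Then $f=\min(1,qe^S)$ satisfies \eqref{count} whenever $H\le ne^{-G'+o(x)}$.

\medskip
To prove it, put $\kappa=\min_{0\le\lambda\le1}\{\lambda(1+\lambda)x/2-\lambda Q\}$. By Lemma \ref{lem:tilt} we can take $K=e^{\kappa-o(x)}$. Since $f\le qe^S$ and $f^2\le(qe^S)^{1+\lambda}$, we have $f_0\le qe^{o(x)}$ and $\E_0f^2\le qe^{\kappa+o(x)}$. It remains to show $\kappa\ge-G'+cx$, as $e^{-G'}\ge q$. For $\lambda\ge g/2$, the definition of $b$ gives
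\[
\lambda(1+\lambda)x/2-\lambda Q+G'\ge\delta\lambda\,b(Q,G')/2\ge cx.
\]
For $\lambda<g/2$, already $G'-\lambda Q\ge gQ/3\ge cx$. This proves the claim.

\medskip\noindent\emph{Conditions (C) and (R).} Under (C), lower $a$ so that $x:=a^2mp=(1+\delta)b(Q,\log n)$, and put
\[
S_j=ap\sum_{i\le M}t_{ij}-x/2.
\]
By \eqref{cum}, $S_j$ has the cumulants required in the claim. If $\lim\log n/Q>0$, apply the claim with $G'=\log n$ and $H=x$, and use $\psi_{A,f,H}$ with $A$ the set of all rows. If $\log n=o(Q)$, then $x/2\sim(1+\delta)\log N$, and we reject when $\max_jS_j>(1+\delta/2)\log N$. The level tends to $0$ because $\E_0e^{S_j}=e^{o(x)}$, and the power tends to $1$ by Chebyshev's inequality. We have not used \eqref{orient}, so (R) follows by transposition.

\medskip\noindent\emph{Condition (S) with $u\to\infty$.} If $G=o(Q)$, we may take $a^2mn/2=(1+\delta)(mP+nQ)$. Use $\psi^{scan}$ with $W_{ij}=at_{ij}-a^2/2$ and $\eta=\delta/2$. There are at most $e^{(1+o(1))(mP+nQ)}$ submatrices, and $\E_0e^{W_{ij}}=e^{o(a^2)}$, so the level tends to $0$. The power tends to $1$ by Chebyshev's inequality.

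If $\lim G/Q>0$, take $x:=a^2m=(1+\delta)b(Q,G)$. Apply the claim to $S=a\sum_{i\in A}t_{ij}-x/2$, with $G'=G$ and $H=2mP=2ne^{-G}$. Then $\psi^{mix}$ is consistent.

\medskip\noindent\emph{Condition (S) with $u\to u_0\in(0,\infty)$.} Here $\beta\to\log(1+2u_0)$. We may take $a\sqrt m=\mu$ constant, with $e^{\mu^2}-1>2(1+\eta)u_0$. For the true $A$, \eqref{cum} shows that $Y=m^{-1/2}\sum_{i\in A}t_{ij}$ converges in law to $N(0,1)$ for null columns and, uniformly, to $N(\mu,1)$ for active ones.

Take $f=\min(1,e^{\mu Y}/C)$. As $C\to\infty$, the limit of $(K-f_0)^2/s_0^2$ tends to $e^{\mu^2}-1$. Fix $C$ large and put $H=(1+\eta)mP=o(n)$. Since $n^2/(NH)=1/((1+\eta)u)$, Lemma \ref{lem:count} shows that $\psi^{mix}$ is consistent.

\medskip\noindent\emph{Condition (S) with $u\to0$.} Now $\beta\sim2u$, so $\liminf a^2nq/(2P)>1$. If $mp\to0$, this gives (R), since $b(P,\log m)\le2P$. Otherwise it gives (L).

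\paragraph{Strong range.}
For some $\delta\in(0,1/4)$ we have $(1-\delta)r>\tilde r$. Writing $\D_\lambda=\D_\lambda((1-\delta)r)$, this means
\begin{equation}\label{above}
m\D_\lambda\ge Q+mP/n-G/\lambda\qquad\text{for all }\lambda\in(0,1].
\end{equation}
Take $\NN$ from Lemma \ref{lem:net}(b). The tests below are nondecreasing in the block norms. We may therefore assume that each active cell has the mixture law given by some $\pi_\nu$ with $\nu\in\NN$. Put $x=mE$, and note that $E\to\infty$.

\medskip\noindent\emph{The case $G=o(Q)$ or $x/Q\to\infty$.} We first show that $mF_0(\nu)\ge(1+\delta/3)(Q+mP/n)$ on $\NN$. If $x/Q\to\infty$, this follows from $F_0(\nu)\ge cE$ and \eqref{orient}. If $G=o(Q)$, fix $\lambda$ so small that
\[
F_0(\nu)\ge F_\lambda(\nu)-\lambda|\nu|/2\ge(1+\delta/2)\D_\lambda,
\]
and use \eqref{above}.

Now take $\psi^{scan}$ with $W_{ij}=\log\big(|\NN|^{-1}\sum_{\nu\in\NN}\ell_\nu(X_{ij})\big)$ and $\eta=\delta/4$. Its level tends to $0$ since $\E_0e^{W_{ij}}=1$. In an active cell of type $\nu$ we have $W_{ij}\ge\log\ell_\nu-O(1)$. By Lemma \ref{lem:sphere}, $\log\ell_\nu$ has mean at least $F_0(\nu)\ge cE$ and variance $O(E^2)$. Chebyshev's inequality shows that the power tends to $1$.

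\medskip\noindent\emph{The case $G/Q\to g\in(0,\infty]$ and $x=O(Q)$.} For $\bnu=(\nu_i)_{i\in A}\in\NN^m$ put
\[
\ell_\bnu=\prod_{i\in A}\ell_{\nu_i}(X_{ij}),\qquad f_\bnu=\min(1,q\ell_\bnu),\qquad K_\bnu=\E_0[\ell_\bnu f_\bnu].
\]
Thus $K_\bnu$ is the mean of $f_\bnu$ in a column of type $\bnu$. In such a column, let $\Lambda$ be the cumulant generating function of $\log(q\ell_\bnu)$. Lemmas \ref{lem:sphere} and \ref{lem:net}(b), Proposition \ref{prop:D} and \eqref{above} give $\Lambda''=O(mE^2)=o(x^2)$ and
\[
\Lambda(\lambda)\ge\lambda(1+\delta)m\D_\lambda-\lambda Q\ge-\min(G,\lambda Q)+c\lambda x .
\]
The right side is at least $-\min(G,Q)+c'x$. This is clear for $\lambda\ge\lambda_1:=\min(g,1)/3$, and for $\lambda<\lambda_1$ it follows from $\min(G,Q)-\lambda Q\ge\lambda_1Q$. By Lemma \ref{lem:tilt},
\[
K_\bnu\ge K:=e^{c'x/2}\max\{q,mP/n\}\qquad\text{for all }\bnu .
\]
Let $f=\max_\bnu(K/K_\bnu)f_\bnu$. It takes values in $[0,1]$ and has mean at least $K$ in every active column. Since $\E_0f_\bnu\le q$ and $\E_0f_\bnu^2\le qK_\bnu$,
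\[
f_0\le|\NN|^mq,\qquad \E_0f^2\le|\NN|^mqK .
\]
Finally $|\NN|^m=e^{o(x)}$, because $E\to\infty$. So \eqref{count} holds with $H=2mP$, and $\psi^{mix}$ is consistent.\qed

\subsection{Proof of Theorem \ref{thm:low}}

Both parts follow from one statement about an arbitrary prior on a cell. Let $\pi$ be a prior on $\Sigma(\tau,r)$, and let $\ell>0$ be the likelihood ratio of one cell under $\pi$. Put
\begin{gather*}
D_\lambda=\lambda^{-1}\log\E_0\ell^{1+\lambda},\qquad D=D_1,\\
\Delta_1=mp\big(e^{(1+\delta)nqD}-1\big),\qquad\Delta_2=nq\big(e^{(1+\delta)mpD}-1\big).
\end{gather*}

\begin{proposition}\label{prop:low}
Fix $\delta\in(0,1)$.
\begin{enumerate}
\item[(i)] Let $u\to\infty$ and $mD=O(\log u)$. Suppose that, for a fixed $\lambda\in(0,1]$,
\[
R:=Q+mP/n-G/\lambda\to\infty\qquad\text{and}\qquad mD_\lambda\le(1-\delta)R .
\]
Then $\gamma\to1$ if $\Delta_1+\Delta_2\to0$, and $\liminf\gamma>0$ if $\Delta_1+\Delta_2=O(1)$.
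\item[(ii)] Let $u=O(1)$ and $(1+\delta)(e^{mD}-1)\le2u$. Then $\gamma\to1$ if $\Delta_1\to0$, and $\liminf\gamma>0$ if $\Delta_1=O(1)$. Also $\gamma\to1$ if, for a fixed $\lambda\in(0,1]$,
\begin{equation}\label{rowfrac}
mp^\lambda\exp\big((1+\delta)\lambda(1+\lambda)nqD/2\big)\to0 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the prior.} We place the signal in the first $m\lfloor M/m\rfloor$ rows and $n\lfloor N/n\rfloor$ columns and discard the others. This multiplies $p$ and $q$ by $1+o(1)$ and preserves the hypotheses, with a smaller $\delta$. The proof does not use \eqref{orient}. So we may assume that $1/p$ and $1/q$ are integers.

Split the rows into $m$ groups of size $1/p$ and the columns into $n$ groups of size $1/q$. Form $A$ and $B$ by choosing one element uniformly from each group. Draw the $\theta_{ij}$ on $A\times B$ independently from $\pi$. For a set $A'$ of rows put
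\[
\LL_{A'}=\prod_{\text{column groups }\Gamma}\Big(q\sum_{j\in\Gamma}\ \prod_{i\in A'}\ell(X_{ij})\Big).
\]
The likelihood ratio $\LL$ of the whole experiment is the average of $\LL_{\tilde A}$ over an independent copy $\tilde A$ of $A$.

\emph{Step 2: conditioning on the planted rows.} Let $\P_A$ be the law of the data given $A$. Under $\P_A$, the rows outside $A$ are pure noise and are independent of the rows $X_A$ in $A$. Integrating them out turns $\LL_{\tilde A}$ into $\LL_{\tilde A\cap A}$. Therefore
\[
Z:=\E_A[\LL\mid X_A]=\sum_{h=0}^mZ_h,\qquad Z_h=p^h(1-p)^{m-h}\sum_{A'\subset A,\ |A'|=h}\LL_{A'} .
\]
By symmetry and Jensen's inequality, the Hellinger affinity satisfies
\[
\mathcal A:=\E_0\sqrt\LL=\E_A\LL^{-1/2}\ge\E_AZ^{-1/2},
\]
and $\gamma\ge1-\sqrt{1-\mathcal A^2}$. Suppose that $Z=Z'+Z''$, where both terms are nonnegative and $Z''\to0$ in $\P_A$-probability. For each $\eta>0$, H\"older's inequality gives
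\[
\E_AZ^{-1/2}\ge\P_A(Z''\le\eta)^{3/2}(\E_AZ'+\eta)^{-1/2}.
\]
Hence $\gamma\to1$ if $\limsup\E_AZ'\le1$, and $\liminf\gamma>0$ if $\E_AZ'=O(1)$.

\emph{Step 3: moments.} Let $A'\subset A$ with $|A'|=h$. Under $\P_A$, the rows in $A'$ have density $\LL_{A'}$ with respect to $\P_0$. So
\[
\Psi_h(\lambda):=\log\E_A\LL_{A'}^\lambda=n\log\E_0\bar Y^{1+\lambda},
\]
where $\bar Y$ is the average of $1/q$ independent variables $Y_j$, each a product of $h$ independent copies of $\ell$. Put $\chi(h)=nq(e^{hD}-1)$. This function is convex and vanishes at $0$. We need three bounds:
\begin{align}
\Psi_h(1)&\le\chi(h),\label{pa}\\
\Psi_h(\lambda)&\le n\log\big(1+e^{\lambda(hD_\lambda-Q)}\big),\label{pb}\\
\Psi_h(\lambda)&\le(1+o(1))\tfrac{\lambda(1+\lambda)}2\chi(h)\quad\text{uniformly in $h\le m$, if $mD=O(1)$ and $\lambda$ is fixed}.\label{pc}
\end{align}
Bound \eqref{pa} holds because $\bar Y$ has mean $1$ and variance $qw$, where $w=e^{hD}-1$. For \eqref{pb}, symmetry and Jensen's inequality given $Y_1$ yield
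\[
\E_0\bar Y^{1+\lambda}=\E_0[Y_1\bar Y^\lambda]\le\E_0[Y_1(1+qY_1)^\lambda]\le1+q^\lambda\E_0Y_1^{1+\lambda}.
\]
For \eqref{pc}, the function $z^{1+\lambda}-1-(1+\lambda)(z-1)$ is at most $\lambda(1+\lambda)(z-1)^2/(2-2\eta)$ for $z\ge1-\eta$, and at most $1$ on $[0,1]$. Apply Bennett's inequality \cite{BLM} to the variables $1-Y_j\le1$, and use $(1+z)\log(1+z)-z\ge\frac z2\log(1+z)$. This gives
\[
\P_0(\bar Y<1-\eta)\le(1+\eta/w)^{-\eta/(2q)}=o(qw),
\]
uniformly for bounded $w$. Since $\eta$ is arbitrary, \eqref{pc} follows.

Let $\hat h\sim\mathrm{Bin}(m,p)$. By \eqref{pa} and the subadditivity of $z\mapsto z^\lambda$,
\begin{equation}\label{Zh}
\E_AZ_h\le\P(\hat h=h)e^{\chi(h)},\qquad \E_A\min(1,Z_h)\le\E_AZ_h^\lambda\le\binom mh e^{-\lambda hP+\Psi_h(\lambda)} .
\end{equation}

\emph{Step 4: large overlaps.} We show that $\sum_{h>\eta m}Z_h\to0$ in probability, for every fixed $\eta>0$. For these $h$ we have $\log\binom mh\le h\log(e/\eta)=o(hP)$. By \eqref{Zh}, it suffices to find a fixed $\lambda$ with
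\begin{equation}\label{large}
\Psi_h(\lambda)\le(1-c)\lambda hP+o(mP)\qquad\text{for all }h\le m .
\end{equation}
In case (i) with $G>0$, we have $hD_\lambda-Q\le1-G/\lambda-\delta R$. So \eqref{pb} gives
\[
\Psi_h(\lambda)\le ne^{-G}e^{\lambda(1-\delta R)}=o(mP).
\]
In case (i) with $G=0$, we have $hD_\lambda-Q\le(1-\delta)hP/n-\delta Q$. So \eqref{pb} gives
\[
\Psi_h(\lambda)\le(1-\delta)\lambda hP+ne^{-\lambda\delta Q},
\]
and here $n\le mP$. In case (ii), $\chi(h)\le(h/m)\chi(m)\le2hP/(1+\delta)$, and \eqref{pc} with $\lambda=\delta/2$ gives \eqref{large}.

\emph{Step 5: small overlaps in case (ii).} Choose $\eta$ so that $\chi(h)\le(1+\delta/2)nqDh$ for $h\le\eta m$. This is possible since $mD=O(1)$. Then $Z'=\sum_{h\le\eta m}Z_h$ satisfies
\[
\E_AZ'\le\E e^{(1+\delta)nqD\hat h}\le e^{\Delta_1},
\]
which proves the assertions about $\Delta_1$. Under \eqref{rowfrac}, take $Z'=Z_0\le1$ instead, and call the left side of \eqref{rowfrac} $\varsigma$. Then \eqref{pc} and \eqref{Zh} give $\sum_{1\le h\le\eta m}\E_AZ_h^\lambda\le e^\varsigma-1\to0$.

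\emph{Step 6: small overlaps in case (i).} Write $x=mD\le C\log u$ with $C\ge1$. Take $\eta=1/(2C)$ and $Z'=\sum_{h\le\eta m}Z_h$. Then
\[
\E_AZ'-1\le\sum_{1\le h\le\eta m}\P(\hat h=h)\big(e^{\chi(h)}-1\big).
\]
We cover this sum by four ranges.
\begin{itemize}
\item Suppose $h\ge m\sqrt p$. Since $\chi(\eta m)\le nq\sqrt u=mP/\sqrt u$, convexity gives $\chi(h)=o(hP)$. Also $\P(\hat h=h)\le(emp/h)^h\le e^{-h(P/2-1)}$. These terms contribute $o(1)$.
\item Suppose $hD\le\delta$. Then $\chi(h)\le(1+\delta)nqDh$, and these terms contribute at most $e^{\Delta_1}-1$.
\item Suppose $h\le(1+\delta)mp$. Then $\chi(h)\le\Delta_2$, and these terms contribute at most $e^{\Delta_2}-1$.
\item The remaining $h$ satisfy $\delta/D<h<m\sqrt p$. If there is such an $h$, then $x>\delta/\sqrt p\to\infty$ and $P\le2\log(x/\delta)$. Since $nqD=Px/u\le Pxe^{-x/C}$,
\[
\chi(h)/h\le\delta^{-1}nqD\,e^{hD}\le\delta^{-1}Px\,e^{-x/C+x\sqrt p}\to0 .
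\]
As $h>(1+\delta)mp$, Chernoff's bound gives $\P(\hat h=h)\le e^{-ch}$. These terms contribute at most $\sum_{h\ge1}e^{-ch}(e^{o(h)}-1)=o(1)$.
\end{itemize}
Thus $\E_AZ'\le e^{\Delta_1}+e^{\Delta_2}-1+o(1)$, and Step 2 concludes the proof.
\end{proof}

\paragraph{Weak range.}
As in \cite{BG}, let $\pi$ put independent random signs on the extremal sequence. Then $\ell=\prod_k\ell_k$, with $\ell_k=e^{-v_k^\star/2}\cosh(\sqrt{v_k^\star}X_k)$ and $\max_kv_k^\star\to0$. We have $\E_0(\ell_k-1)^2=\cosh v_k^\star-1$ and $\E_0|\ell_k-1|^3=O(v_k^{\star3})$. The second-order expansion of $z^{1+\lambda}$ at $1$ has remainder $O(|z-1|^3)$ on $z\ge0$. So, for fixed $\lambda$,
\begin{equation}\label{Dweak}
D_\lambda\sim(1+\lambda)\sum_kv_k^{\star2}/4=(1+\lambda)a^2/2 .
\end{equation}

Suppose that $a^2mnpq=O(1)$, and let $\delta$ be small. We record three facts about $\Delta_1$. They also hold for $\Delta_2$ after transposition.
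\begin{itemize}
\item If $\lim mp>0$, then $nqD$ is bounded and $\Delta_1=O(a^2mnpq)$.
\item If $mp\to0$ and $m\ge M^{1/4}$, then (R$'$) gives $(1+\delta)nqD\le(1-\delta)\log(1/(mp))$. So $\Delta_1\to0$.
\item If $m<M^{1/4}$, then $mp\le e^{-2P/3}$. So $\Delta_1\to0$ provided that $nqD=o(P)$.
\end{itemize}

Let $u\to\infty$. Then (S$'$) gives $mD=O(\beta)=O(\log u)$. By \eqref{fixed} and \eqref{Dweak}, the hypothesis on $D_\lambda$ in Proposition \ref{prop:low}(i) holds. Moreover $nqD=P\,mD/u=o(P)$. By \eqref{orient}, $\log u\le Q+\log Q$, so $mpD=O(p\log u)=o(Q)$. Therefore $\Delta_1+\Delta_2=O(a^2mnpq)+o(1)$, and part (i) applies.

Let $u=O(1)$. Then $\beta=\log(1+2u)$, so (S$'$) and convexity give $(1+\delta)(e^{mD}-1)\le2u$. If $m\ge M^{1/4}$, then $\Delta_1=O(a^2mnpq)+o(1)$. If $m<M^{1/4}$, then (R$'$) and \eqref{fixed} give a fixed $\lambda$ with
\[
(1+\delta)(1+\lambda)nqD/2\le(1-\delta)(P-\lambda^{-1}\log m),
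\]
where the right side tends to infinity. This implies \eqref{rowfrac}. In both cases part (ii) applies.

\paragraph{Strong range.}
For some $\delta\in(0,1/4)$ we have $(1+\delta)r<\tilde r$. Since $\D_\lambda$ is nondecreasing in $r$, there are $\lambda_\ep\in(0,1]$ such that $\D:=\D_{\lambda_\ep}((1+\delta)r)$ satisfies
\[
m\D\le Q+mP/n-G/\lambda_\ep+1 .
\]
We may assume that $\lambda_\ep\to\lambda_0$. Fix $\lambda=\min(1,\lambda_0+\eta)$, so that eventually $0\le\lambda-\lambda_\ep\le2\eta$.

Take $\pi=\pi_\nu$, with $\nu$ given by Lemma \ref{lem:net}(a) at $\lambda_\ep$. By Proposition \ref{prop:D}, $\D\asymp E$. For small $\eta$, Lemma \ref{lem:sphere} and \eqref{phiprop} give
\[
D_\lambda\le F_{\lambda_\ep}(\nu)+\eta|\nu|+O(\log E)\le(1-\delta/8)\D,\qquad D=O(E).
\]
Put $x=mE$. Then $R\ge m\D-1\ge cx$, and so $mD_\lambda\le(1-\delta/9)R$.

If $G=0$, then $R\le2Q\le2\log u$ by \eqref{orient}. If $G>0$, then $R\le\log u+1$. Hence $u\ge e^{cx}\to\infty$ and $mD=O(\log u)$. It follows that $nqD\le CPxe^{-cx}=o(P)$. Using $m\le x$, we obtain
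\[
\Delta_1+\Delta_2\le2mnpqD\big(e^{2nqD}+e^{2mpD}\big)\le C\,pP\,x^2e^{-cx}\big(e^{o(P)}+e^{Cpx}\big)\to0 .
\]
Proposition \ref{prop:low}(i), with $\delta/9$ in place of $\delta$, gives $\gamma\to1$.\qed

\subsection{Proofs of Corollary \ref{cor} and Theorem \ref{thm:scalar}}

The product $mp\,\rho(M,m)$ is bounded. It tends to $0$ if $mp\to0$ and stays away from $0$ if $\lim mp>0$. The same holds for $nq\,\rho(N,n)$. Hence $a/\tilde a\to0$ implies (R$'$), (C$'$), (S$'$) and $a^2mnpq\to0$, while $a/\tilde a\to\infty$ implies one of (L), (R), (C), (S).

If $\tilde a^2mnpq\to0$, the second term in \eqref{atilde} can be the minimum only when $mp\to0$, and the third only when $nq\to0$. So $\limsup a/\tilde a<1$ and $\liminf a/\tilde a>1$ already suffice. Part 1 of the corollary now follows from \eqref{facts} and the monotonicity of $\gamma$ in $r$.

In part 2 we have $\beta\to\infty$, so $u\to\infty$. The stated rate $r^*$ solves $mE=\beta$, tends to $0$, and has $E/T\to\infty$. By Proposition \ref{prop:D}, \eqref{bequiv} and \eqref{fixed}, the inequality in \eqref{rt} eventually holds at $(1-\delta)r^*$ and fails at $(1+\delta)r^*$. Thus $\tilde r\sim r^*$.

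For Theorem \ref{thm:scalar}, the weak-range proofs use the cell model only through monotonicity, \eqref{cum} and \eqref{Dweak}. In the scalar model take $t_{ij}=X_{ij}$ and let $\pi$ be the point mass at $a$. Then \eqref{cum} and \eqref{Dweak} hold with equality for every $a$.\qed

\section{Appendix}

\subsection{Proofs of Lemmas \ref{lem:count} and \ref{lem:tilt}}

The level bound in Lemma \ref{lem:count} is Bernstein's inequality \cite{BLM}. Under the alternative, the null columns contribute $O_\P(\sqrt Ns_0)=o_\P(\sqrt{Ns_0^2H})$ to the centered sum. The sum of $f$ over the active columns has mean at least $nK\to\infty$, and its variance is at most its mean. So it is at least $(1-o_\P(1))nK$, which proves the assertion on the power. Under \eqref{count} we have $f_0=o(K)$, $H=o(nK)$ and $Ns_0^2H\le nKHe^{o(x)}=o(n^2K^2)$.

For Lemma \ref{lem:tilt}, let $\lambda$ minimize $\Lambda$ on $[0,1]$, and let $\E_\lambda$ denote expectation under the law tilted by $e^{\lambda S}$. Then
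\[
\E\min(1,e^S)=e^{\Lambda(\lambda)}\E_\lambda e^{-\phi(S)},\qquad \phi(z)=\lambda z_++(1-\lambda)z_- .
\]
The function $\phi$ is $1$-Lipschitz. It vanishes at $\E_\lambda S=\Lambda'(\lambda)$ by the first-order condition, including when $\lambda$ is $0$ or $1$. Hence $\E_\lambda\phi(S)\le\sqrt V$, and Jensen's inequality finishes the proof.\qed

\subsection{Proof of Lemma \ref{lem:sphere}}

Consider one block, of dimension $d\ge2$ and squared radius $dv>0$. Denote its data by $X$ and its likelihood ratio by $\ell$, and let $\lambda\in(0,1]$. The maximizer $y$ in \eqref{phi} solves $v=y/((1-y)(1+\lambda y))$. Put $\kappa=y/(1+\lambda y)$ and $z=v/\kappa$. Then
\[
1-\lambda\kappa=\frac1{1+\lambda y},\qquad1-(1+\lambda)\kappa=\frac{1-y}{1+\lambda y},\qquad z=\frac1{1-y}=1+v+\lambda yv .
\]

For the lower bound, let $f=e^{\lambda\kappa|X|^2/2}$. Gaussian integration gives
\[
\log\E_0[\ell f]=\frac d2\big(\log(1+\lambda y)+\lambda yv\big),\qquad\log\E_0f^{(1+\lambda)/\lambda}=-\frac d2\log\frac{1-y}{1+\lambda y}.
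\]
By H\"older's inequality,
\[
\log\E_0\ell^{1+\lambda}\ge(1+\lambda)\log\E_0[\ell f]-\lambda\log\E_0f^{(1+\lambda)/\lambda}=\lambda d\varphi_\lambda(v).
\]

For the upper bound, let $\Phi(t)$ be the average of $e^{\langle\vartheta,X\rangle}$ over the sphere $|\vartheta|^2=t$. It is nondecreasing in $t$, and $\ell=e^{-dv/2}\Phi(dv)$. Averaging instead over $\vartheta\sim N(0,\kappa I_d)$ gives
\[
e^{\kappa|X|^2/2}\ge\P(\chi_d^2\ge dz)\,\Phi(dv).
\]
For $d\ge2$, this tail probability is at least twice the $\chi^2_d$ density at $dz$. By Stirling's formula it is therefore at least $c\,e^{-d(z-1-\log z)/2}/(z\sqrt d)$. Hence
\[
\log\ell\le\frac\kappa2|X|^2+\frac d2\big(\lambda yv+\log(1-y)\big)+\log(Cz\sqrt d).
\]
Multiplying by $1+\lambda$, exponentiating and integrating, we get
\[
\log\E_0\ell^{1+\lambda}\le\lambda d\varphi_\lambda(v)+2\log(Cz\sqrt d).
\]
Here $z\le1+2v$ and $d(1+v)=O(E)$. Summing over the blocks proves the first assertion. The bound on $\Lambda_\nu'(0)$ follows by dividing by $\lambda$, using $F_\lambda\ge F_0$, and letting $\lambda\downarrow0$.

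Finally, $\Lambda_\nu''(\lambda)$ is the variance of $\log\ell_\nu$ under the law proportional to $\ell_\nu^{1+\lambda}d\P_0$. Under this law, Jensen's inequality shows that $\ell_\nu^{-1}$ has mean at most $1$, and that $\ell_\nu$ has mean at most $\E_0\ell_\nu^{2+\lambda}\le e^{3|\nu|}$. So $|\log\ell_\nu|$ exceeds $3|\nu|+t$ with probability at most $2e^{-t}$, and the variance is $O(E^2)$.\qed

\subsection{Proofs of Proposition \ref{prop:D} and Lemma \ref{lem:net}}

Put $\alpha_k=\sigma_k^2/T^{2s}$ and $\alpha_k'=\alpha_k|k/T|^{2\tau}$. Then $\theta\in\Sigma(\tau,r')$ if and only if
\begin{equation}\label{constr}
\sum_k\alpha_kv_k\ge(r'/r)^2E\qquad\text{and}\qquad\sum_k\alpha_k'v_k\le E .
\end{equation}
The second constraint implies $\sum_{|k|>LT}\alpha_kv_k\le L^{-2\tau}E$. On $|k|\le LT$ we have $\alpha_k=|k/T|^{2s}+o(1)$ uniformly, with $0^0=1$. So $\alpha_k$ and $\alpha_k'$ are bounded there by some $C_L\ge1$. Their oscillation on each block is at most some $\omega$, which can be made arbitrarily small by taking $J$ large.

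Fix $\delta\in(0,1/4)$, and choose $L$ with $L^{-2\tau}\le\delta/8$. Since $\sum_ld_l=O(E)$, Jensen's inequality and \eqref{phiprop} give
\begin{equation}\label{jensen}
\sum_k\varphi_\lambda(v_k)\ge F_\lambda(\nu(\theta)),\qquad F_\lambda(\nu)\ge c\,|\nu|\min(1,|\nu|/E),
\end{equation}
with $c$ independent of $J$ and $\lambda$.

\paragraph{Proposition \ref{prop:D}.}
For $\theta\in\Sigma(\tau,3r/4)$, \eqref{constr} gives $|\nu(\theta)|\ge E/(2C_L)$. So $\D_\lambda(3r/4)\ge cE$. The sequence with the single nonzero entry $2r$ at $k=\lfloor2^{-1/\tau}T\rfloor$ lies in $\Sigma(\tau,2r)$. So $\D_\lambda(2r)\le C_0E$ for some constant $C_0$. This proves the first assertion.

Now let $E/T\to\infty$. A single entry $r$ at $k=\lfloor T\rfloor$ gives $\D_\lambda(r)\le(1+o(1))(1+\lambda)E/2$. Conversely, Young's inequality gives
\[
\alpha_k\le\frac{\tau+s\alpha_k'}{\tau+s}+o(1)\qquad\text{on }|k|\le LT.
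\]
With \eqref{constr}, this yields $\sum_{|k|\le LT}v_k\ge(1-O(L^{-2\tau})-o(1))E$ on $\Sigma(\tau,r)$. Taking $y=1-\eta$ in \eqref{phi} gives $2\varphi_\lambda(v)\ge(1+\lambda)(1-\eta)v+\log\eta$. Sum this over $|k|\le LT$, use $T=o(E)$, and then let $\eta\to0$ and $L\to\infty$.\qed

\paragraph{Lemma \ref{lem:net}.}
By \eqref{jensen} there is a $C_1$, independent of $J$, such that $|\nu|\ge C_1E$ implies $F_\lambda(\nu)\ge3C_0E$ for all $\lambda$. Choose $J$ so that $\omega(C_1+1)\le\delta/8$.

(a) Take $\theta\in\Sigma(\tau,(1+\delta)r)$ with $\sum_k\varphi_\lambda(v_k)\le(1+\delta/2)\D_\lambda((1+\delta)r)$. Then $|\nu(\theta)|<C_1E$. Put $\nu=\nu(\theta)/(1+\delta)$. Any $v'$ supported on the blocks, with block sums $\nu$, satisfies
\[
\sum_k\alpha_kv_k'\ge\frac{(1+\delta)^2-\delta/4}{1+\delta}E\ge E,\qquad\sum_k\alpha_k'v_k'\le\frac{1+\delta/8}{1+\delta}E\le E .
\]
So $\pi_\nu$ is supported in $\Sigma(\tau,r)$. By convexity,
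\[
F_\lambda(\nu)\le F_\lambda(\nu(\theta))/(1+\delta)\le(1-\delta/4)\D_\lambda((1+\delta)r).
\]

(b) Let $\theta\in\Sigma(\tau,r)$. If $|\nu(\theta)|>(C_1+1)E$, first scale $\nu(\theta)$ down to have sum $(C_1+1)E$. In either case, round each coordinate down to a multiple of $\delta E/(8JC_L)$. The resulting vectors $\nu$ form a set $\NN$ of bounded cardinality.

If scaling was needed, then $|\nu|\ge C_1E$, and so $F_\lambda(\nu)\ge3C_0E\ge3\D_\lambda((1-\delta)r)$. Otherwise let $v'_k=(1-\delta)\nu_l/d_l$ on block $l$, and $v'_k=0$ outside the blocks. The tail, the oscillation and the rounding each cost at most $\delta E/8$. Thus
\[
\sum_k\alpha_kv_k'\ge(1-\delta)(1-3\delta/8)E\ge(1-\delta)^2E,\qquad\sum_k\alpha'_kv'_k\le(1-\delta)(1+\delta/8)E\le E .
\]
Hence $\D_\lambda((1-\delta)r)\le F_\lambda((1-\delta)\nu)\le(1-\delta)F_\lambda(\nu)$ for every $\lambda$.\qed

\begin{thebibliography}{99}
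\bibitem{AC} \textsc{Achlioptas, D.} and \textsc{Coja-Oghlan, A.} (2008). Algorithmic barriers from phase transitions. \emph{Proc. 49th IEEE FOCS}, 793--802.
\bibitem{BLM} \textsc{Boucheron, S.}, \textsc{Lugosi, G.} and \textsc{Massart, P.} (2013). \emph{Concentration Inequalities}. Oxford University Press.
\bibitem{BG} \textsc{Butucea, C.} and \textsc{Gayraud, G.} (2016). Sharp detection of smooth signals in a high-dimensional sparse matrix with indirect observations. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{52}. Statements and numbering are quoted from the 2013 preprint, arXiv:1301.4660.
\bibitem{BI} \textsc{Butucea, C.} and \textsc{Ingster, Yu.I.} (2013). Detection of a sparse submatrix of a high-dimensional noisy matrix. \emph{Bernoulli} \textbf{19}, 2652--2688.
\bibitem{CW} \textsc{Cai, T.T.} and \textsc{Wu, Y.} (2012). Optimal detection for sparse mixtures. arXiv:1211.2265.
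\bibitem{DJ} \textsc{Donoho, D.} and \textsc{Jin, J.} (2004). Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} \textbf{32}, 962--994.
\bibitem{ED} \textsc{Evans, M.R.} and \textsc{Derrida, B.} (1992). Improved bounds for the transition temperature of directed polymers in a finite-dimensional random medium. \emph{J. Stat. Phys.} \textbf{69}, 427--437.
\bibitem{GI} \textsc{Gayraud, G.} and \textsc{Ingster, Yu.I.} (2012). Detection of sparse additive functions. \emph{Electron. J. Stat.} \textbf{6}, 1409--1448.
\bibitem{GM} \textsc{Goswami, S.} and \textsc{Mukherjee, R.} (2026). Sharp minimax risks and phase transitions in sparse submatrix detection. arXiv:2605.31583.
\bibitem{I} \textsc{Ingster, Yu.I.} (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.} \textbf{6}, 47--69.
\bibitem{IL} \textsc{Ingster, Yu.I.} and \textsc{Lepski, O.} (2003). Multichannel nonparametric signal detection. \emph{Math. Methods Statist.} \textbf{12}, 247--275.
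\bibitem{IS} \textsc{Ingster, Yu.I.} and \textsc{Suslina, I.A.} (2003). \emph{Nonparametric Goodness-of-Fit Testing under Gaussian Models}. Lecture Notes in Statistics 169, Springer.
\bibitem{KC} \textsc{Knight, P.} and \textsc{Chhor, J.} (2026). Minimax optimal submatrix detection: sharp non-asymptotic rates. arXiv:2605.09569.
\bibitem{KG} \textsc{Kotekal, S.} and \textsc{Gao, C.} (2023). Minimax signal detection in sparse additive models. arXiv:2304.09398.
\end{thebibliography}

\end{document}
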